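\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[ruled, vlined, linesnumbered]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\hint}{h^*_{\mathrm{int}}}

\title{Hadamard gate counts that are optimal over all\\ Clifford$+T$ circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of Hadamard gates needed to synthesize a fixed sequence of Pauli rotations is the rank of a binary matrix.
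Since many sequences implement the same operator, this rank is in general only an upper bound on the Hadamard gate count of a Clifford$+T$ operator.
We give a linear-algebraic condition under which it is the minimum over all Clifford$+T$ circuits for that operator, including circuits with ancillas in an arbitrary state.
A second condition does the same for internal Hadamard gates, with ancillas in a stabilizer state.
Both conditions hold for all but a fraction $m/2^n$ of the sequences of $m$ rotations on $n$ qubits.
They derive from an optimality test which can be run on any Clifford$+T$ circuit at the cost of a stabilizer simulation.
Our proofs use a family of $2$-adic norms that only the Hadamard gate can change.
The same norms show that the rank formulas are optimal for every sequence when the angles are generic.
They also show that the $n$-qubit multi-controlled $Z$ gate needs exactly $2n-6$ internal Hadamard gates over Clifford$+$CCZ, and at least $n-4$ over Clifford$+T$.
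\end{abstract}

\section{Introduction}

The cost of a fault-tolerant Clifford$+T$ circuit is usually dominated by its $T$ gates, and the strongest methods for removing them operate on Hadamard-free circuits.
A compiler must therefore cut the circuit at its Hadamard gates~\cite{amy2014}, or replace them with gadgets~\cite{heyfron2018, debeaudrap2020}.
In the second case one additional qubit is spent on every internal Hadamard gate, that is, every Hadamard gate placed after the first $T$ gate and before the last one.
It is then natural to ask how few Hadamard gates, and how few internal Hadamard gates, a given operator requires.

Vandaele, Martiel, Perdrix and Vuillot~\cite{vmpv} answered both questions for circuits that follow a prescribed sequence of Pauli rotations.
The two minima are ranks of binary matrices, and both are attained by efficient algorithms.
This guarantee does not extend to other sequences for the same operator, and the minimization over all sequences was left as an open problem.
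Vandaele, Perdrix and Vuillot~\cite{vpv} later proved the same algorithms optimal among parametrized Clifford circuits with non-repeated parameters.
That model contains no constant non-Clifford gate, so it excludes the $T$ gate and all the identities that $T$ gates satisfy.
An efficient formula valid for every Clifford$+T$ circuit is unlikely to exist, as minimizing the number of Hadamard gates is NP-hard~\cite{wetering2023} and even co-NQP-hard~\cite{kjelstrom2025}.

We can distinguish two kinds of lower bounds that apply to all circuits for an operator.
The first kind measures coherence.
For instance, $n$ Hadamard gates cannot be obtained from fewer Hadamard gates, incoherent gates and a resource state~\cite{jones2024}.
This argument counts the basis states in a superposition, so it gives no bound larger than the number of qubits.
The second kind measures denominators.
On one qubit, denominators and residues determine the optimal numbers of Hadamard and $T$ gates~\cite{kmm2013, giles2013, gosset2014}.
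On several qubits they have been used to bound the number of non-Clifford gates, through the dyadic monotone~\cite{beverland2020} and through Barnes--Wall lattices~\cite{ks2024a, ks2024b, kalra2025}.
We borrow from these last works the idea of measuring denominators in a non-orthogonal basis.
Our basis is adapted to the $\{\CNOT,T\}$ circuits rather than to the Clifford group.

Section~\ref{sec:valuations} derives lower bounds from this idea.
In Section~\ref{sec:h_opt} we present a test which certifies that a Clifford$+T$ circuit has the fewest Hadamard gates among all Clifford$+T$ circuits for its operator.
We deduce a condition on a sequence of $\pi/4$ rotations under which the algorithm of Reference~\cite{vmpv} is optimal in this unrestricted sense.
Section~\ref{sec:internal} treats internal Hadamard gates.
In Section~\ref{sec:applications} we show that the conditions hold for almost all sequences of length $o(2^n)$, which settles the open problem of Reference~\cite{vmpv} for these sequences.
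We also show that no condition on the sequence is needed for generic angles, even against circuits with repeated parameters, Toffoli gates and ancillas, and we bound the Hadamard gate count of phase oracles.
All circuits in this work are exact and contain no measurement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pauli rotations sequences}

A Clifford$+T$ circuit is made of the gates $X$, $\CNOT$, $S^{\pm1}$, $H$ and $T^{\pm1}$, where $T=\mathrm{diag}(1,\omega)$, $\omega=e^{i\pi/4}$ and $S=T^2$.
We use the same letter for a circuit and its operator, and we ignore global phases.
The number of Hadamard gates in $C$ is $h(C)$, and $C_1::C_2$ is the circuit $C_1$ followed by $C_2$.

A Pauli product is a Pauli operator without its sign.
We encode it as a vector $(z,x)\in\F^{2n}$, whose halves are its $Z$-part and its $X$-part.
For $P=(z,x)$ and $Q=(z',x')$, the bit $\langle P,Q\rangle=z\cdot x'+x\cdot z'$ equals $1$ exactly when $P$ and $Q$ anticommute.
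A subspace is isotropic if its elements commute, in which case its dimension is at most $n$.
Following Reference~\cite{vmpv}, a sequence $P_1,\ldots,P_m$ is stored in the columns of a $2n\times m$ matrix $\cS$, and we set
\begin{equation}
\cS=\begin{bmatrix}\mathcal{Z}\\ \mathcal{X}\end{bmatrix},\qquad
A_{j,k}=\begin{cases}\langle P_j,P_k\rangle & \text{if } j<k,\\ 0&\text{otherwise},\end{cases}\qquad
M=\begin{bmatrix}\mathcal{X}\\ A\end{bmatrix}.
\end{equation}
The matrix $A$ is the commutativity matrix of $\cS$.
With $R_P(\theta)=\exp(-i\theta P/2)$, every Clifford$+T$ operator has the form
\begin{equation}\label{eq:U}
U=E\,R_{P_m}(\theta_m)\cdots R_{P_1}(\theta_1),
\end{equation}
where $E$ is a Clifford operator and $\theta_j=\pm\pi/4$~\cite{gosset2014}.

Consider a circuit made of Clifford gates from the list above and of $m$ marked single-qubit phase gates.
Let $q_j$ be the qubit of the $j$th marked gate, and let $E_j$ be the product of the unmarked gates that precede it.
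We say that the circuit \emph{realizes} $\cS$ if $E_j^\dag Z_{q_j}E_j=\pm P_j$ for all $j$.
Let $\cS_E$ be the sequence $\cS$ followed by $E^\dag Z_1E,\ldots,E^\dag Z_nE$, and let $M_E$ be the matrix $M$ of $\cS_E$.
We will use the following upper bounds.

\begin{fact}[{\cite[Sections 3 and 4]{vmpv}}]\label{fact:vmpv}
Let $U$ be as in Equation~\ref{eq:U}, with arbitrary angles.
The following circuits, whose marked gates have angles $\pm\theta_j$, can be constructed in polynomial time.
\begin{enumerate}
\item[(a)] A circuit for $U$ with $\rank(M_E)$ Hadamard gates, which realizes $\cS$ and whose unmarked gates multiply to $E$.
\item[(b)] A circuit $W$ with $\rank(A)$ Hadamard gates, which realizes a Clifford conjugate of $\cS$ and satisfies $U=E'WE''$ for some Clifford operators $E'$ and $E''$.
\end{enumerate}
\end{fact}

Our conditions will be stated in terms of the following space.

\begin{definition}[Detector space]
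The detector space of $\cS$ is $D(\cS)=\{y\in\F^m \mid \cS y=0 \text{ and } Ay=0\}$.
\end{definition}

We write $D$ when the sequence is clear.
This space is unchanged when $\cS$ is conjugated by a Clifford operator.
Because $(A+A^T)_{j,k}=\langle P_j,P_k\rangle$, we have $Ay=A^Ty$ whenever $\cS y=0$, so $A^T$ can replace $A$ in the definition.
The name refers to the deterministic parities among the outcomes obtained by measuring $P_1,\ldots,P_m$ in order~\cite{delfosse2023}.
We will need the following form of this standard connection.

\begin{proposition}\label{prop:detectors}
Let $K_0=\{0\}$ and $K_t=(K_{t-1}\cap P_t^\perp)+\mathrm{span}(P_t)$.
Then every $K_t$ is isotropic, and $D\neq\{0\}$ if and only if $P_t\in K_{t-1}$ for some $t$.
\end{proposition}

\begin{proof}
Isotropy follows by induction.
Since $(A^Ty)_k=\langle\sum_{j<k}y_jP_j,P_k\rangle$, induction also shows that $K_t$ consists of the sums $\sum_{j\le t}y_jP_j$ such that $(A^Ty)_k=0$ for all $k\le t$.
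If $y\in D$ and $t$ is the last index with $y_t=1$, then $P_t=\sum_{j<t}y_jP_j$ lies in $K_{t-1}$.
Conversely, write $P_t\in K_{t-1}$ as such a sum, and complete $y$ by $y_t=1$ and $y_j=0$ for $j>t$.
Then $\cS y=0$ and $A^Ty=0$.
\end{proof}

\subsection{Minimization over all circuits}

A circuit $C$ \emph{implements $U$ with ancillas} if there are states $\phi$ and $\phi'$ such that
\begin{equation}\label{eq:ancilla}
C(\psi\otimes\phi)=(U\psi)\otimes\phi'\qquad\text{for all }\psi.
\end{equation}
This covers clean ancillas, dirty ancillas, catalysts and consumed resource states.
If $\phi$ and $\phi'$ are stabilizer states, we speak of \emph{stabilizer ancillas}.
The number of ancillas is unrestricted and may be zero.
A Hadamard gate is internal if it has a non-Clifford gate somewhere before it and somewhere after it.

\begin{problem}[Global-H-Opt]
Given $U$, find the least number $h^*(U)$ of Hadamard gates in a Clifford$+T$ circuit that implements $U$ with ancillas.
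\end{problem}

\begin{problem}[Global-Internal-H-Opt]
Given $U$, find the least number $\hint(U)$ of internal Hadamard gates in a Clifford$+T$ circuit that implements $U$ with stabilizer ancillas.
\end{problem}

Let $H_{[k]}$ apply a Hadamard gate to each of the first $k$ qubits.
We say that a Clifford operator has \emph{width} $k$ if it equals $F'H_{[k]}F$ for some $\{X,\CNOT,S\}$ circuits $F$ and $F'$.
Every Clifford operator has width $k$ for some $k\le n$~\cite{bravyi2021}.

\section{Lower bounds from valuations}\label{sec:valuations}

\subsection{A family of monotones}

Let $v:\mathbb{C}\to\mathbb{R}\cup\{\infty\}$ be a valuation with $v(2)=1$.
Thus $v(ab)=v(a)+v(b)$ and $v(a+b)\ge\min\{v(a),v(b)\}$, and only $0$ has infinite valuation.
Such a map exists because a real valuation extends to any larger field~\cite{engler2005}.
Roots of unity have valuation $0$, and $v(i-1)=1/2$ and $v(\omega-1)=1/4$.

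We view a vector $\psi$ on $n$ qubits as the function $w\mapsto\langle w|\psi\rangle$ on $\{0,1\}^n$.
It has a unique expansion $\psi=\sum_Jc_Jw^J$ over the monomials $w^J=\prod_{q\in J}w_q$.
For $0\le\alpha<1/2$ and an invertible operator $U$, we define
\begin{equation}
v_\alpha(\psi)=\min_J\big(v(c_J)-\alpha|J|\big),\qquad
v_\alpha(U)=\min_{\psi\neq0}\big(v_\alpha(U\psi)-v_\alpha(\psi)\big).
\end{equation}
The second minimum is attained at a monomial, by the ultrametric inequality.
We have $v_\alpha(\psi\otimes\phi)=v_\alpha(\psi)+v_\alpha(\phi)$, hence $v_\alpha(U\otimes I)=v_\alpha(U)$, and we have $v_\alpha(UV)\ge v_\alpha(U)+v_\alpha(V)$.
The values of $\psi$ and its coefficients $c_J$ are integer combinations of each other, so $v_0(U)$ is the least valuation of an entry of $U$ in the computational basis.
The excluded endpoint $\alpha=1/2$ corresponds to the Barnes--Wall basis of Reference~\cite{ks2024a}.

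\begin{definition}[Hadamard monotone]
For an invertible operator $U$, let
\begin{equation}
\mu_\alpha(U)=-\frac{v_\alpha(U)+v_\alpha(U^{-1})}{1-2\alpha}.
\end{equation}
A gate $G$ is $\alpha$-free if $v_\alpha(G)\ge0$ and $v_\alpha(G^{-1})\ge0$.
An $\alpha$-circuit is a circuit made of Hadamard gates and $\alpha$-free gates.
\end{definition}

The function $\mu_\alpha$ is subadditive under products.
It is unchanged by scalars, by inversion and by multiplication by $\alpha$-free gates.

\begin{proposition}\label{prop:gates}
We have $v_\alpha(H)=\alpha-1/2$, and so $\mu_\alpha(H)=1$.
The gates $X$, $\CNOT$ and $S$ are $\alpha$-free for all $\alpha$.
The $T$ gate is $\frac14$-free, the CCZ gate is $\frac13$-free, and a monomial matrix whose nonzero entries have valuation $0$ is $0$-free.
\end{proposition}

\begin{proof}
It suffices to examine monomials.
The gate $H$ maps $1$ to $\sqrt2(1-w)$ and $w$ to $(1-2w)/\sqrt2$, which changes $v_\alpha$ by $1/2-\alpha$ and $\alpha-1/2$ respectively.
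The gate $X$ fixes $1$ and maps $w$ to $1-w$.
The gate $\CNOT_{p,q}$, with control $p$, fixes $1$ and $w_p$, maps $w_q$ to $w_p+w_q-2w_pw_q$, and maps $w_pw_q$ to $w_p-w_pw_q$.
These two involutions never lower $v_\alpha$.
The gates $S$, $T$ and CCZ multiply $\psi$ by $1+(\zeta-1)w^I$, where $(\zeta,|I|)$ is $(i,1)$, $(\omega,1)$ and $(-1,3)$ respectively.
Such a gate and its inverse do not lower $v_\alpha$ when $v(\zeta-1)\ge\alpha|I|$.
The last claim follows from the description of $v_0$.
\end{proof}

\subsection{Ancillas and Clifford boundaries}

Using both $U$ and $U^{-1}$ in the definition of $\mu_\alpha$ makes the contribution of the ancillas cancel.

\begin{proposition}\label{prop:total}
If an $\alpha$-circuit $C$ implements $U$ with ancillas, then $h(C)\ge\mu_\alpha(U)$.
\end{proposition}

\begin{proof}
Let $\delta=v_\alpha(\phi)-v_\alpha(\phi')$.
Equation~\ref{eq:ancilla} gives $v_\alpha(U)\ge v_\alpha(C)+\delta$.
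Since $C^{-1}(\psi\otimes\phi')=(U^{-1}\psi)\otimes\phi$, we also have $v_\alpha(U^{-1})\ge v_\alpha(C^{-1})-\delta$.
Adding the two inequalities gives $\mu_\alpha(U)\le\mu_\alpha(C)$, and $\mu_\alpha(C)\le h(C)$ by Proposition~\ref{prop:gates}.
\end{proof}

For internal Hadamard gates we must also account for free Clifford operators at both ends of the circuit, which may entangle the data with the ancillas.

\begin{proposition}\label{prop:internal}
Suppose that $\mu_\alpha(UE)\ge r+k$ and $\mu_\alpha(U^{-1}E)\ge r+k$ for every $k$ and every Clifford operator $E$ of width $k$.
Then an $\alpha$-circuit that implements $U$ with stabilizer ancillas has at least $r$ internal Hadamard gates.
\end{proposition}

\begin{proof}
We first show that $\mu_\alpha(E'UE)\ge r$ for Clifford operators $E$ and $E'$ of any widths $k$ and $k'$.
If $k\ge k'$, then $\mu_\alpha(E'UE)\ge\mu_\alpha(UE)-\mu_\alpha(E')\ge r+k-k'\ge r$.
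If $k<k'$, the same argument applies to the inverse $E^{-1}U^{-1}E'^{-1}$.

Next, let $B$ be a Clifford operator on the data and the ancillas, and let $\phi$ be a stabilizer state.
We claim that
\begin{equation}\label{eq:encoder}
B(\psi\otimes\phi)=F(E\psi\otimes\chi)\qquad\text{for all }\psi,
\end{equation}
for some $\{X,\CNOT,S\}$ circuit $F$, Clifford operator $E$ and state $\chi$.
The vectors on the left form a stabilizer code.
Take one of its generators.
If it is diagonal, CNOT and $X$ gates conjugate it to some $Z_q$.
Otherwise CNOT gates reduce its $X$-part to one qubit $q$, and CZ and $S$ gates then turn it into $X_q$.
The CZ gate is itself a product of CNOT and $S$ gates.
The other generators commute with this one, so they act trivially on $q$ after being multiplied by it if necessary.
Repeating this on the remaining qubits and then permuting the qubits gives Equation~\ref{eq:encoder}, with $E$ unitary and $\chi$ a product of states $|0\rangle$ and $|+\rangle$.
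For a Pauli operator $P$, the Pauli operator $F^\dag B(P\otimes I)B^\dag F$ preserves $\mathbb{C}^{2^n}\otimes\chi$ and acts there as $EPE^\dag$.
Hence $E$ is a Clifford operator.

Finally, write the given circuit as $B_1::W::B_2$, where $B_1$ and $B_2$ are Clifford circuits and $W$ contains only the internal Hadamard gates.
By the claim, $B_1(\psi\otimes\phi)=F_1(E_1\psi\otimes\chi_1)$ and $B_2^\dag(\psi\otimes\phi')=F_2(E_2\psi\otimes\chi_2)$.
Then $F_2^\dag WF_1$ implements $E_2UE_1^\dag$ with ancillas, and Proposition~\ref{prop:total} gives $h(W)\ge\mu_\alpha(E_2UE_1^\dag)\ge r$.
\end{proof}

\section{Hadamard gates minimization}\label{sec:h_opt}

\subsection{Certification algorithm}

The matrices in the definition of $\mu_{1/4}$ have exponential size.
Nevertheless, we can decide efficiently whether the bound of Proposition~\ref{prop:total} is attained by a given circuit, using the following construction.

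\begin{definition}[Shadow sequence]
Let $C$ be a Clifford$+T$ circuit with $h$ Hadamard gates.
The shadow of a CNOT gate is itself, the shadow of $T^{\pm1}$ is $S$, and the shadow of any other gate is the identity.
Suppose that the $t$th Hadamard gate acts on qubit $q$, and let $\hat C_t$ be the product of the shadows of the gates that precede it.
The shadow sequence of $C$ is the sequence $\mathcal{Q}$ of the Pauli products
\begin{equation}
Q_t=\hat C_t^\dag X_q\hat C_t,\qquad 1\le t\le h.
\end{equation}
The circuit $C$ is \emph{rigid} if $D(\mathcal{Q})=\{0\}$.
\end{definition}

\begin{theorem}\label{thm:rigid}
If $C$ is a rigid circuit, then $h^*(C)=\mu_{1/4}(C)=h(C)$.
\end{theorem}

For example, $H_2::T_2::\CNOT_{1,2}::T_2^\dag::H_2$ is a controlled Hadamard gate up to $S$ gates.
Its shadow sequence is $X_2,\,Z_1X_2$, so it is rigid.
By contrast, $H::T::T^\dag::H$ has the shadow sequence $X,X$ and is not rigid.

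Algorithm~\ref{alg:test} decides rigidity.
Just before it processes the $t$th Hadamard gate, the stabilizers supported on the first $n$ qubits are, up to signs, the elements of $\hat C_tK_{t-1}\hat C_t^\dag$.
Here $K_{t-1}$ is the space of Proposition~\ref{prop:detectors} for the sequence $\mathcal{Q}$.
The measurement is thus deterministic exactly when $Q_t\in K_{t-1}$, and correctness follows from that proposition.\\

\begin{algorithm}[t]
\caption{Certification of a minimal number of $H$ gates}
\label{alg:test}
\SetArgSty{textnormal}
\KwIn{A Clifford$+T$ circuit $C$ on $n$ qubits.}
\KwOut{\texttt{optimal} if $C$ is rigid, and \texttt{inconclusive} otherwise.}
$\mathcal{T}\leftarrow$ tableau of $n$ Bell pairs, between the qubits $q$ and $n+q$\\
\ForEach{gate $G\in C$}{
    \eIf{$G$ is a Hadamard gate on qubit $q$}{
        Measure $X_q$ in $\mathcal{T}$\\
        \lIf{the outcome is deterministic}{\Return \texttt{inconclusive}}
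    }{
        Apply the shadow of $G$ to $\mathcal{T}$\\
    }
}
\Return \texttt{optimal}
\end{algorithm}

\noindent\textbf{Complexity analysis.}
In a tableau, a gate costs $\mathcal{O}(n)$ operations and a measurement costs $\mathcal{O}(n^2)$~\cite{aaronson2004}.
A circuit with $L$ gates, of which $h\ge1$ are Hadamard gates, is therefore tested in time $\mathcal{O}(nL+n^2h)$.
This has the same form as the running time of the re-synthesis algorithm of Reference~\cite{vmpv}.

\subsection{Optimality}\label{sec:optimality}

To prove Theorem~\ref{thm:rigid} we compute the term of lowest valuation of the circuit.
Let $\lambda=\omega-1$ and $u_q=\lambda w_q$.
The monomials $u^J$ form a basis with $v_{1/4}(u^J)=0$, so $v_{1/4}(U)$ is the least valuation of an entry of $U$ in this basis.
With $\tilde H=(\sqrt2/\lambda)H$, the gates act as follows:
\begin{equation}\label{eq:gates}
\begin{aligned}
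X:&\quad 1\mapsto1, && u\mapsto\lambda-u,\\
S:&\quad 1\mapsto1+(\omega+1)u, && u\mapsto iu,\\
T:&\quad 1\mapsto1+u, && u\mapsto\omega u,\\
\tilde H:&\quad 1\mapsto 2/\lambda-(2/\lambda^2)u, && u\mapsto1-(2/\lambda)u,\\
\CNOT_{p,q}:&\quad u_q\mapsto u_p+u_q-(2/\lambda)u_pu_q, && u_pu_q\mapsto\lambda u_p-u_pu_q,
\end{aligned}
\end{equation}
and $\CNOT_{p,q}$ fixes $1$ and $u_p$.
Since $2$ is a unit multiple of $\lambda^4$, all coefficients lie in $\mathbb{Z}[\omega]$.
We reduce them modulo $\lambda$, using $\mathbb{Z}[\omega]/(\lambda)=\F$.
The reduced gates act on the algebra
\begin{equation}
\Lambda=\F[u_1,\ldots,u_n]/(u_1^2,\ldots,u_n^2).
\end{equation}
The gates $X$ and $S^{\pm1}$ become the identity, and $T_q^{\pm1}$ becomes the multiplication by $1+u_q$.
The gate $\CNOT_{p,q}$ becomes the automorphism that substitutes $u_p+u_q$ for $u_q$, and $\tilde H_q$ becomes the derivative $\partial_q$ with respect to $u_q$.

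The \emph{leading term} $\Gamma(C)$ of a circuit is the product of its reduced gates.
It is the reduction of $(\sqrt2/\lambda)^{h(C)}C$, so
\begin{equation}\label{eq:leading}
\Gamma(C)\neq0\iff v_{1/4}(C)=-h(C)/4.
\end{equation}
The proof rests on the following proposition.

\begin{proposition}\label{prop:leading}
The following are equivalent: $C$ is rigid, $\Gamma(C)\neq0$, and $\Gamma(C^{-1})\neq0$.
\end{proposition}

\begin{proof}
The operators $u_q$ and $\partial_q$ square to zero and satisfy $\partial_qu_q+u_q\partial_q=1$, and operators on different qubits commute.
For a Pauli product $P=(z,x)$, let
\begin{equation}
\gamma(P)=\sum_q z_qu_q+\sum_qx_q\partial_q+z\cdot x.
\end{equation}
Expanding in characteristic $2$ gives
\begin{equation}\label{eq:clifford}
\begin{gathered}
\gamma(P)^2=0,\qquad \gamma(P)\gamma(Q)+\gamma(Q)\gamma(P)=\langle P,Q\rangle,\\
\gamma(P+Q)=\gamma(P)+\gamma(Q)+\langle P,Q\rangle.
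\end{gathered}
\end{equation}
Conjugation by $1+u_q$ sends $\partial_q$ to $\partial_q+u_q+1$ and fixes the other generators.
Conjugation by the reduced $\CNOT_{p,q}$ gate sends $u_q$ to $u_p+u_q$ and $\partial_p$ to $\partial_p+\partial_q$, and fixes the other generators.
Therefore every gate $G\neq H$, with shadow $\hat G$, satisfies
\begin{equation}\label{eq:covariance}
\Gamma(G)^{-1}\gamma(P)\Gamma(G)=\gamma(\hat G^\dag P\hat G).
\end{equation}
As $\partial_q=\gamma(X_q)$, moving all these gates to the left yields $\Gamma(C)=\Phi\,\gamma(Q_h)\cdots\gamma(Q_1)$ with $\Phi$ invertible.

For an isotropic space $K$, let $V(K)\subseteq\Lambda$ be the common kernel of the operators $\gamma(P)$ with $P\in K$.
By Equation~\ref{eq:clifford}, it is enough to take $P$ in a spanning set of $K$.
Let $K_t$ be the spaces of Proposition~\ref{prop:detectors} for $\mathcal{Q}$, so that $V(K_0)=\Lambda$.
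Assume that $\gamma(Q_{t-1})\cdots\gamma(Q_1)$ has image $V(K)\neq\{0\}$, where $K=K_{t-1}$, and write $Q=Q_t$.
If $Q\in K$, then $\gamma(Q)$ vanishes on $V(K)$ and $\Gamma(C)=0$.

If $Q\notin K$, there is some $P\in K^\perp$ with $\langle P,Q\rangle=1$, and we choose $P$ in $K$ when $Q\notin K^\perp$.
The operator $\gamma(P)$ preserves $V(K)$ and $\gamma(P)\gamma(Q)+\gamma(Q)\gamma(P)=1$, so $\gamma(Q)$ does not vanish on $V(K)$.
Moreover $\gamma(Q)$ maps $V(K)$ into $V(K_t)$, because it squares to zero and commutes with $\gamma(K\cap Q^\perp)$.
This map is onto.
Indeed, any $f\in V(K_t)$ satisfies $f=\gamma(Q)\gamma(P)f$.
The element $\gamma(P)f$ is annihilated by $\gamma(P)$ and by $\gamma(K\cap Q^\perp)$, so it lies in $V(K)$ by our choice of $P$.
Hence $\gamma(Q_t)\cdots\gamma(Q_1)$ has image $V(K_t)\neq\{0\}$.
By induction, $\Gamma(C)\ne0$ if and only if $Q_t\notin K_{t-1}$ for all $t$, which is rigidity by Proposition~\ref{prop:detectors}.

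Finally, pair $f,g\in\Lambda$ by taking the coefficient of $u_1\cdots u_n$ in $fg$.
This pairing is nondegenerate, and every reduced gate is self-adjoint for it.
For $\partial_q$ this is because $\partial_q(fg)$ has no term of degree $n$.
For CNOT it is because the reduced gate is an involutive automorphism that preserves degrees.
Thus $\Gamma(C^{-1})$ is the adjoint of $\Gamma(C)$, and one vanishes if and only if the other does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:leading} and Equation~\ref{eq:leading}, both $v_{1/4}(C)$ and $v_{1/4}(C^{-1})$ equal $-h(C)/4$.
Hence $\mu_{1/4}(C)=h(C)$.
Every Clifford$+T$ circuit is a $\frac14$-circuit, so Proposition~\ref{prop:total} gives $h^*(C)\ge h(C)$.
\end{proof}

The leading term also exhibits explicit optimal circuits of any size.

\begin{corollary}
Let $C$ be a circuit over $\{X,S,H,T^{\pm1},\mathrm{CZ},\mathrm{CCZ}\}$ with an odd number of $T^{\pm1}$ gates between any two consecutive Hadamard gates of the same qubit.
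Then $h^*(C)=h(C)$.
\end{corollary}

\begin{proof}
The CZ and CCZ gates have Hadamard-free Clifford$+T$ circuits.
They are multiplications by $1-2w^I$ with $|I|\le3$, which reduce to the identity because $v(2/\lambda^{|I|})>0$.
So $\Gamma(C)$ is a tensor product of single-qubit operators, and these are nonzero since $\partial(1+u)\partial=\partial$.
\end{proof}

\noindent\textbf{Other gate sets.}
Replace $T$ by $\mathrm{diag}(1,\zeta)$, where $\zeta$ is a primitive $2^k$th root of unity and $k\ge3$.
With $\lambda=\zeta-1$ and $\alpha=v(\lambda)=2^{1-k}$, all the gates have the same reductions as above.
The same test therefore certifies optimality over this gate set.

\subsection{Extension to Pauli rotations sequences}

We now give a condition on the sequence alone under which the circuit of Fact~\ref{fact:vmpv}(a) is rigid.
We write $\row(\cdot)$ for the row space of a matrix.

\begin{theorem}\label{thm:seq_total}
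Let $U$ be as in Equation~\ref{eq:U} with $\theta_j=\pm\pi/4$.
If $D\cap\row(M)=\{0\}$, then $h^*(U)=\rank(M_E)$.
\end{theorem}

We use the linear part of the sum-over-paths description of a circuit~\cite{dawson2005}.
A \emph{path} assigns a vector of $\F^n$ to each position between gates, including the input and the output.
Across $\CNOT_{p,q}$ the coordinate $p$ is added to the coordinate $q$.
Across $H_q$ the coordinate $q$ may change arbitrarily, and across any other gate nothing changes.
The paths form a vector space $\Omega$, and those with zero input form a subspace $\Omega_0$ of dimension $h(C)$.
A path is \emph{closed} if its input and output are both zero.
For a path $\xi$, let $\ell(\xi)\in\F^m$ list its values on the wires of the $m$ marked gates.

\begin{proposition}\label{prop:paths}
Let $C$ be a circuit that realizes $\cS$.
\begin{enumerate}
\item[(a)] We have $\row(\cS)+\row(A)\subseteq\ell(\Omega)$ and $\row(M)\subseteq\ell(\Omega_0)$.
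In particular $h(C)\ge\rank(M)$, and in case of equality $\ell$ is a bijection from $\Omega_0$ to $\row(M)$.
\item[(b)] If the marked gates are $T^{\pm1}$ gates and $C$ is not rigid, then there is a nonzero closed path $\xi$ with $\ell(\xi)\in D(\cS)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Place a Pauli product $R$ at the input and conjugate it through the unmarked gates.
Its successive $X$-parts form a path, whose value at the $j$th marked gate is $\langle R,P_j\rangle$.
The choices $R=X_q$ give the rows of $\mathcal{Z}$.
The choices $R=Z_q$ give the rows of $\mathcal{X}$, through paths in $\Omega_0$.
Starting instead with $Z_{q_j}$ at the $j$th marked gate, and setting all earlier values to zero, gives row $j$ of $A$ through a path in $\Omega_0$.

(b) Let $y$ be a nonzero element of $D(\mathcal{Q})$.
Start from the identity at the input, conjugate it through the shadows of the gates, and multiply it by $X_q$ at the $t$th Hadamard gate $H_q$ whenever $y_t=1$.
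Write $(z,x)$ for the current Pauli product.
It is the identity at the output because $\mathcal{Q}y=0$.
Its $X$-parts therefore form a closed path $\xi$, which is nonzero since $y\ne0$.
At the $t$th Hadamard gate $H_q$ we have $z_q=\langle\sum_{s<t}y_sQ_s,Q_t\rangle=0$, as $y$ is a detector of $\mathcal{Q}$.

Let $\eta$ be any path, and follow the scalar product of $z$ with the current value of $\eta$.
It is unchanged across $X$, $S^{\pm1}$ and CNOT gates.
It is unchanged across $H_q$, because $z_q=0$ there.
Across the $j$th marked gate, $x_{q_j}$ is added to $z_{q_j}$, so the product changes by $\ell(\xi)_j\,\ell(\eta)_j$.
It vanishes at both ends of the circuit, which implies $\ell(\xi)\cdot\ell(\eta)=0$.
By (a), $\ell(\xi)$ is orthogonal to the rows of $\cS$ and $A$, so it lies in $D(\cS)$.
\end{proof}

The inequality in (a) is the lower bound of Reference~\cite{vmpv}.
What we need is its equality case.

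\begin{proof}[Proof of Theorem~\ref{thm:seq_total}]
Let $C$ be the circuit of Fact~\ref{fact:vmpv}(a).
Appending a marked identity gate to each qubit gives a circuit that realizes $\cS_E$ with $\rank(M_E)$ Hadamard gates.
By Proposition~\ref{prop:paths}(a), a nonzero closed path $\xi$ of $C$ yields a nonzero vector $(\ell(\xi),0)$ in $\row(M_E)$.
On the first $m$ coordinates, each row of $M_E$ is a row of $M$ or zero.
Thus $\ell(\xi)$ is a nonzero element of $\row(M)$, and by assumption it does not lie in $D$.
Proposition~\ref{prop:paths}(b) shows that $C$ is rigid, and we conclude by Theorem~\ref{thm:rigid}.
\end{proof}

\section{Internal Hadamard gates minimization}\label{sec:internal}

\subsection{Certification algorithm}

We say that a circuit $W$ on $n$ qubits is \emph{strongly rigid} if both $H_{[n]}::W$ and $W::H_{[n]}$ are rigid.
This is decided by two calls to Algorithm~\ref{alg:test}.
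To certify the number of internal Hadamard gates of a circuit, we apply this test to the part that runs from its first to its last $T^{\pm1}$ gate.

\begin{theorem}\label{thm:strong}
Let $W$ be a strongly rigid circuit and let $U=E'WE''$, where $E'$ and $E''$ are Clifford operators.
Then $\hint(U)=h(W)$.
\end{theorem}

\begin{proof}
The image of $\partial_1\cdots\partial_n$ is spanned by the element $1$ of $\Lambda$.
By Proposition~\ref{prop:leading}, strong rigidity is therefore equivalent to
\begin{equation}\label{eq:strong}
\Gamma(W)1\neq0\qquad\text{and}\qquad\Gamma(W^{-1})1\neq0.
\end{equation}
Let $E=F'H_{[k]}F$ have width $k$.
Its leading term is $\sigma'\partial_1\cdots\partial_k\sigma$, where $\sigma$ and $\sigma'$ are automorphisms of $\Lambda$, so its image contains $1$.
Hence $E::W$ and $E::W^{-1}$ have nonzero leading terms and are rigid.
Theorem~\ref{thm:rigid} gives $\mu_{1/4}(WE)=\mu_{1/4}(W^{-1}E)=h(W)+k$, and Proposition~\ref{prop:internal} gives $\hint(W)\ge h(W)$.
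The reverse inequality is clear, and Clifford factors at the ends do not change $\hint$.
\end{proof}

\subsection{Extension to Pauli rotations sequences}

\begin{theorem}\label{thm:seq_internal}
Let $U$ be as in Equation~\ref{eq:U} with $\theta_j=\pm\pi/4$.
If $D\cap\row(A)=D\cap\row(A^T)=\{0\}$, then $\hint(U)=\rank(A)$.
In particular, $\rank(A)$ is minimal among all the sequences of $\pi/4$ rotations that implement $U$ up to a Clifford operator.
\end{theorem}

\begin{proof}
Let $W$ be the circuit of Fact~\ref{fact:vmpv}(b).
The sequence it realizes has the same $A$ and $D$ as $\cS$.
Let $M'$ be the matrix $M$ of that sequence.
By Proposition~\ref{prop:paths}(a) we have $\rank(A)=h(W)\ge\rank(M')\ge\rank(A)$.
So $\row(M')=\row(A)$, and $\ell$ is a bijection from the paths of $W$ with zero input to $\row(A)$.
The circuit $W^{-1}$ realizes a Clifford conjugate of the reversed sequence.
By the same argument, $\ell$ is a bijection from the paths of $W$ with zero output to $\row(A^T)$.

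Suppose that $W::H_{[n]}$ is not rigid.
Proposition~\ref{prop:paths}(b) gives a nonzero closed path $\xi$ of this circuit with $\ell(\xi)\in D$.
Its restriction to $W$ has zero input.
This restriction is nonzero, because a path of $H_{[n]}$ is determined by its input and output.
Then $\ell(\xi)$ is a nonzero element of $D\cap\row(A)$, a contradiction.
Symmetrically, $D\cap\row(A^T)=\{0\}$ implies that $H_{[n]}::W$ is rigid.
Theorem~\ref{thm:strong} now gives $\hint(U)=\rank(A)$.
The last claim follows by applying Fact~\ref{fact:vmpv}(b) to any other sequence.
\end{proof}

The spaces $\row(M)$, $\row(A)$ and $\row(A^T)$ are all orthogonal to $D$.
A single condition therefore implies the hypotheses of Theorems~\ref{thm:seq_total} and~\ref{thm:seq_internal}: it suffices that $D$ be a linear code with complementary dual~\cite{massey1992}.

\begin{corollary}\label{cor:lcd}
If $D\cap D^\perp=\{0\}$, then $h^*(U)=\rank(M_E)$ and $\hint(U)=\rank(A)$ for every Clifford operator $E$ and all angles $\theta_j=\pm\pi/4$.
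\end{corollary}

\section{Applications}\label{sec:applications}

\subsection{Almost all sequences and circuits}

We consider two models.
The first is a uniformly random sequence.
In the second, consecutive Hadamard gates are separated by random Hadamard-free operators, each of which may need many $T$ gates.

\begin{theorem}\label{thm:random}
\begin{enumerate}
\item[(a)] Let $P_1,\ldots,P_m$ be independent and uniformly random non-identity Pauli products on $n$ qubits.
With probability at least $1-m/(2^n+1)$, we have $h^*(U)=\rank(M_E)$ and $\hint(U)=\rank(A)$ for every $E$ and all angles $\theta_j=\pm\pi/4$.
\item[(b)] Let $W=F_hH_1F_{h-1}\cdots F_1H_1F_0$, where the $F_t$ are independent and uniform in the finite group generated by the $X$, $\CNOT$ and $T$ gates on $n$ qubits.
With probability at least $1-2^{1-n}h$, we have $h^*(W)=\hint(W)=h$.
For every $h$, the expectation of $h^*(W)$ is at least $(1-2^{1-n})h$.
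\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $K_{t-1}$ of Proposition~\ref{prop:detectors} is independent of $P_t$ and has at most $2^n-1$ nonzero elements.
So $P_t\in K_{t-1}$ with probability at most $(2^n-1)/(4^n-1)=1/(2^n+1)$.
A union bound gives $D=\{0\}$ with the stated probability, and Corollary~\ref{cor:lcd} applies.

(b) Since $\gamma$ is injective, Equation~\ref{eq:covariance} defines an action of the group on Pauli products.
The orbit of $X_1$ is the set of the $4^n-2^n$ non-diagonal Pauli products: CNOT and $S$ gates preserve this set, and they map any of its elements to $X_1$, as in the proof of Proposition~\ref{prop:internal}.
Hence $\partial_1\Gamma(F_{t-1})=\Gamma(F_{t-1})\gamma(Q)$, where $Q$ is uniform in this set.

Let $\psi_0$ be the constant function $1$, and let $\psi_t=H_1F_{t-1}\psi_{t-1}$.
Scale $\psi_{t-1}$ by a power of $\lambda$ so that $v_{1/4}$ vanishes on it, and let $f\neq0$ be its reduction in $\Lambda$.
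Call step $t$ bad if $\gamma(Q)f=0$.
By Equation~\ref{eq:clifford}, the Pauli products $P$ with $\gamma(P)f=0$ commute with each other, so at most $2^n-1$ of them are non-diagonal.
Given the earlier steps, step $t$ is then bad with probability at most $(2^n-1)/(4^n-2^n)=2^{-n}$.

A step that is not bad lowers $v_{1/4}(\psi_t)$ by exactly $1/4$.
A bad step raises it by at most $1/4$, because $v_{1/4}(H^{-1})=-1/4$.
Thus $\Gamma(W)1\ne0$ with probability at least $1-2^{-n}h$, and the expectation of $v_{1/4}(W)$ is at most $-(1-2^{1-n})h/4$.
The operator $W^{-1}$ has the same distribution as $W$.
So Equation~\ref{eq:strong} holds with probability at least $1-2^{1-n}h$, in which case Theorems~\ref{thm:rigid} and~\ref{thm:strong} apply.
Moreover the expectation of $\mu_{1/4}(W)$ is at least $(1-2^{1-n})h$, and Proposition~\ref{prop:total} concludes the proof.
\end{proof}

\subsection{Generic angles}

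For $\pi/4$ rotations some hypothesis on the sequence is necessary, since rotations can cancel.
For generic angles none is needed, and the competing circuits can be taken from a much larger class.
Call a gate \emph{admissible} if it is a monomial matrix, on any number of qubits, whose phases are rational linear combinations of $\pi,\theta_1,\ldots,\theta_m$.
This includes $T$, every classical reversible gate, and any multi-controlled version of the rotations $R_Z(\theta_j)$.

\begin{theorem}\label{thm:generic}
Let $U$ be as in Equation~\ref{eq:U}, for any sequence $\cS$ and any Clifford operator $E$.
Among circuits made of Hadamard gates and admissible gates, the least number of Hadamard gates needed to implement $U$ with ancillas is $\rank(M_E)$, and the least number of internal Hadamard gates needed with stabilizer ancillas is $\rank(A)$.
This holds
\begin{enumerate}
\item[(a)] whenever $e^{i\theta_1},\ldots,e^{i\theta_m}$ are algebraically independent;
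\item[(b)] with probability at least $1-6m/N$, when the $\theta_j$ are independent and uniform multiples of $2\pi/N$ and $N$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are those of Fact~\ref{fact:vmpv}.
Let $\zeta_j=e^{i\theta_j}$.
In case (a) we choose $v$ to extend the Gauss valuation of $\mathbb{Q}(\zeta_1,\ldots,\zeta_m)$, so that $v(\zeta_j)=0$ and the residues of the $\zeta_j$ are algebraically independent over $\F$.
In case (b) the $N$th roots of unity have distinct residues, so the residues of the $\zeta_j$ are independent and uniform in a set of size $N$.
In both cases every admissible gate is $0$-free.

Let $C$ be either circuit of Fact~\ref{fact:vmpv}.
Conjugating by $X$ where necessary, we may assume that its $j$th marked gate is $\mathrm{diag}(1,\zeta_j)$.
We reduce $2^{h(C)/2}C$ to the residue field, in the computational basis.
The gate $S$ becomes the identity and $\sqrt2H$ becomes the all-ones matrix.
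The result is a matrix $R_C(\zeta)$ whose entry $(w',w)$ is a sum of monomials $\prod_j\zeta_j^{s_j}$.
There is one monomial for each trajectory of basis states from $w$ to $w'$, and $s$ lists the values of this trajectory at the marked gates.
The reduction of $2^{h(C)/2}C^{-1}$ is $R_C(\zeta^{-1})^T$.
Two trajectories differ by a path $\xi$, and they give the same monomial only if $\ell(\xi)=0$.

For the circuit $C$ of Fact~\ref{fact:vmpv}(a), the proof of Theorem~\ref{thm:seq_total} shows that $\ell$ is injective on closed paths.
So some entry of $R_C$ is a nonzero multilinear polynomial.
For the circuit $W$ of Fact~\ref{fact:vmpv}(b), the proof of Theorem~\ref{thm:seq_internal} shows that $\ell$ is injective on paths with zero input and on paths with zero output.
So the sum of the first column of $R_W$ and the sum of its first row are nonzero multilinear polynomials.
Neither injectivity argument used the angles or the hypotheses on $D$.
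Evaluate these three polynomials at the residues of $\zeta$ and of $\zeta^{-1}$.
The six values are nonzero in case (a).
In case (b) they are nonzero with probability at least $1-6m/N$, by the Schwartz--Zippel lemma~\cite{schwartz1980}.

Assume that they are nonzero.
Then $v_0(C)=v_0(C^{-1})=-h(C)/2$, so $\mu_0(U)=\rank(M_E)$ and Proposition~\ref{prop:total} gives the first bound.
Next let $B$ be a Clifford operator of width $k$, and let $\bar B$ be the reduction of $2^{k/2}B$.
The image of $\bar B$ contains the all-ones vector, and $2^{k/2}B^{-1}$ reduces to $\bar B^T$.
The four matrices $R_W(\zeta^{\pm1})\bar B$ and $R_W(\zeta^{\pm1})^T\bar B$ are therefore nonzero.
Up to transposition, they are the reductions of $WB$, $W^{-1}B$ and their inverses, each scaled by $2^{(h(W)+k)/2}$.
Hence $\mu_0(WB)=\mu_0(W^{-1}B)=\rank(A)+k$, and Proposition~\ref{prop:internal} gives the second bound.
\end{proof}

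A parametrized circuit of admissible gates that implements $U$ for all angles does so at a point covered by case (a).
Both rank formulas are thus optimal against repeated parameters, constant non-Clifford gates and ancillas, none of which is allowed in Reference~\cite{vpv}.
On the other hand, that reference allows nonlinear functions of non-repeated parameters, which we do not cover.
Some restriction on the phases is unavoidable, because Euler angles implement any single-qubit operator with two Hadamard gates.

\subsection{Phase oracles}

The CCZ gate has a trivial leading term, so Algorithm~\ref{alg:test} is inconclusive even on the Toffoli gate $H_3::\mathrm{CCZ}::H_3$.
For operators of this kind the monotones can be evaluated directly.
Let $O_f$ be the diagonal operator with entries $(-1)^{f(w)}$, and let Clifford$+$CCZ denote the gate set $\{X,\CNOT,S,H,\mathrm{CCZ}\}$.

\begin{theorem}\label{thm:oracle}
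Let $f$ be a Boolean function of degree $d\ge3$ over $\F$.
A circuit that implements $O_f$ with stabilizer ancillas has at least $d-4$ internal Hadamard gates over Clifford$+T$, and at least $2d-6$ over Clifford$+$CCZ.
The second bound is attained for $f=w_1\cdots w_n$.
\end{theorem}

\begin{proof}
Let $E=F'H_{[k]}F$ have width $k$.
We have $O_fF'=F'O_g$, where $g$ is obtained from $f$ by an invertible affine change of variables and also has degree $d$.
Hence $\mu_\alpha(O_fE)=\mu_\alpha(O_gH_{[k]})$.
Let $w^I$ be a monomial of degree $d$ in $g$, and let $J$ be the complement of $I$.
Fix the variables in $J$ in any way and add any affine function to $g$.
The resulting function of $d$ variables has degree $d$, so it takes the value $1$ an odd number of times.
The sum of its $2^d$ signs is then twice an odd number and has valuation $1$.
We use this twice, together with the formula $c_K=\sum_{w\subseteq K}(-1)^{|K|-|w|}\psi(w)$ for the coefficients of a vector $\psi$.

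First, $O_gH_{[k]}$ maps $w_1\cdots w_k$ to $2^{-k/2}(-1)^{g(w)+w_1+\cdots+w_k}$, in which the coefficient of $w^I$ has valuation $1-k/2$.
Second, the coefficient of $w_{k+1}\cdots w_n$ in $H_{[k]}O_gw^J$ is
\begin{equation}
\pm2^{-k/2}\sum_{w\,:\,w^J=1}(-1)^{g(w)+w_{k+1}+\cdots+w_n},
\end{equation}
which also has valuation $1-k/2$.
As $v_\alpha(w_1\cdots w_k)=-\alpha k$ and $v_\alpha(w^J)=-\alpha(n-d)$, both $v_\alpha(O_gH_{[k]})$ and $v_\alpha(H_{[k]}O_g)$ are at most $1-\alpha d-k(1/2-\alpha)$.
Therefore
\begin{equation}
\mu_\alpha(O_fE)\ge\frac{2(\alpha d-1)}{1-2\alpha}+k.
\end{equation}
Since $O_f^{-1}=O_f$, Proposition~\ref{prop:internal} applies.
It gives $d-4$ for $\alpha=1/4$ and $2d-6$ for $\alpha=1/3$.

For the upper bound we use the standard ladder of Toffoli gates.
It computes $w_1w_2,\ldots,w_1\cdots w_{n-2}$ in $n-3$ clean ancillas, applies one CCZ gate and uncomputes the ancillas.
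Each ancilla carries four Hadamard gates, of which the first and the last can be moved to the ends of the circuit.
This leaves $2(n-3)$ internal Hadamard gates.
\end{proof}

A Toffoli gate with $k$ controls is Clifford equivalent to $O_f$ with $f=w_1\cdots w_{k+1}$.
The counts $2$, $4$, $6$ and $16$ reported for $k=3,4,5,10$ in the Tof$_k$ rows of~\cite[Table 1]{vmpv} equal $2k-4$, so they are optimal over Clifford$+$CCZ.
Over Clifford$+T$, the optimum lies between $k-3$ and $2k-4$.

\section{Conclusion}

We showed that the two rank formulas of Reference~\cite{vmpv} give the minimum over all Clifford$+T$ circuits for an operator, ancillas included, whenever the detector space of the sequence meets certain row spaces trivially.
This is the case for almost all sequences of $o(2^n)$ rotations.
For generic angles, the formulas are optimal for every sequence.
The underlying test applies to any Clifford$+T$ circuit, however it was obtained, and runs in time $\mathcal{O}(nL+n^2h)$.

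Rigidity is a sufficient condition, and we do not determine the Hadamard gate count of circuits that fail it.
In particular, a factor of about two remains between our bounds for multi-controlled Toffoli gates over Clifford$+T$.
Two other questions are open.
Can a detector found by Algorithm~\ref{alg:test} be turned, in useful cases, into a rewriting rule that removes Hadamard gates?
Do the lower bounds survive when measurements and classical control are allowed?

\begin{thebibliography}{99}

\bibitem{amy2014}
M.~Amy, D.~Maslov, and M.~Mosca.
Polynomial-time $T$-depth optimization of Clifford$+T$ circuits via matroid partitioning.
\emph{IEEE Transactions on Computer-Aided Design of Integrated Circuits and Systems}, 33(10), 2014.

\bibitem{heyfron2018}
L.~E. Heyfron and E.~T. Campbell.
An efficient quantum compiler that reduces $T$ count.
\emph{Quantum Science and Technology}, 4(1):015004, 2019.

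\bibitem{debeaudrap2020}
N.~de~Beaudrap, X.~Bian, and Q.~Wang.
Fast and effective techniques for $T$-count reduction via spider nest identities.
In \emph{Proceedings of TQC}, 2020.

\bibitem{vmpv}
V.~Vandaele, S.~Martiel, S.~Perdrix, and C.~Vuillot.
Optimal Hadamard gate count for Clifford$+T$ synthesis of Pauli rotations sequences.
arXiv:2302.07040, 2023.

\bibitem{vpv}
V.~Vandaele, S.~Perdrix, and C.~Vuillot.
Optimal number of parametrized rotations and Hadamard gates in parametrized Clifford circuits with non-repeated parameters.
arXiv:2407.07846, 2024.

\bibitem{wetering2023}
J.~van~de Wetering and M.~Amy.
Optimising quantum circuits is generally hard.
arXiv:2310.05958, 2023.

\bibitem{kjelstrom2025}
A.~H. Kjelstr{\o}m, A.~Pavlogiannis, and J.~van~de Pol.
Exact quantum circuit optimization is co-NQP-hard.
arXiv:2510.16420, 2025.

\bibitem{jones2024}
B.~D.~M. Jones, N.~Linden, and P.~Skrzypczyk.
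The Hadamard gate cannot be replaced by a resource state in universal quantum computation.
arXiv:2312.03515, 2023.

\bibitem{kmm2013}
V.~Kliuchnikov, D.~Maslov, and M.~Mosca.
Fast and efficient exact synthesis of single-qubit unitaries generated by Clifford and $T$ gates.
\emph{Quantum Information and Computation}, 13(7--8), 2013.

\bibitem{giles2013}
B.~Giles and P.~Selinger.
Remarks on Matsumoto and Amano's normal form for single-qubit Clifford$+T$ operators.
arXiv:1312.6584, 2013.

\bibitem{gosset2014}
D.~Gosset, V.~Kliuchnikov, M.~Mosca, and V.~Russo.
An algorithm for the $T$-count.
arXiv:1308.4134, 2013.

\bibitem{beverland2020}
M.~Beverland, E.~Campbell, M.~Howard, and V.~Kliuchnikov.
Lower bounds on the non-Clifford resources for quantum computations.
arXiv:1904.01124, 2019.

\bibitem{ks2024a}
V.~Kliuchnikov and S.~Sch\"onnenbeck.
Stabilizer operators and Barnes--Wall lattices.
arXiv:2404.17677, 2024.

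\bibitem{ks2024b}
V.~Kliuchnikov and S.~Sch\"onnenbeck.
Multi-qubit circuit synthesis and Hermitian lattices.
Preprint, 2024.

\bibitem{kalra2025}
A.~R. Kalra and P.~Sinha.
Stabilizer ranks, Barnes Wall lattices and magic monotones.
arXiv:2503.04101, 2025.

\bibitem{delfosse2023}
N.~Delfosse and A.~Paetznick.
Spacetime codes of Clifford circuits.
arXiv:2304.05943, 2023.

\bibitem{bravyi2021}
S.~Bravyi and D.~Maslov.
Hadamard-free circuits expose the structure of the Clifford group.
arXiv:2003.09412, 2020.

\bibitem{engler2005}
A.~J. Engler and A.~Prestel.
\emph{Valued Fields}.
Springer, 2005.

\bibitem{aaronson2004}
S.~Aaronson and D.~Gottesman.
Improved simulation of stabilizer circuits.
\emph{Physical Review A}, 70:052328, 2004.

\bibitem{dawson2005}
C.~M. Dawson, H.~L. Haselgrove, A.~P. Hines, D.~Mortimer, M.~A. Nielsen, and T.~J. Osborne.
Quantum computing and polynomial equations over the finite field $\mathbb{Z}_2$.
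\emph{Quantum Information and Computation}, 5(2), 2005.

\bibitem{massey1992}
J.~L. Massey.
Linear codes with complementary duals.
\emph{Discrete Mathematics}, 106--107:337--342, 1992.

\bibitem{schwartz1980}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{Journal of the ACM}, 27(4):701--717, 1980.

\end{thebibliography}

\end{document}
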